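\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Bi-grid observability of quadratic finite element waves]{On the bi-grid observability of the quadratic finite element approximation of 1-D waves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marica and Zuazua proved that the $P_2$ finite element approximation of the $1-d$ wave equation is observable from the boundary in any time $T>2$, uniformly in the mesh size $h$, when the data are piecewise linear on the grid of size $2h$. We give a short proof of this theorem. The low frequency discrete Fourier coefficients of such data are, up to factors between $1/4$ and $1$, their ordinary sine coefficients, and these determine the energy by aliasing. One convolution in time then removes all the high frequencies from the observation, with an error of order $\sqrt h$. No analysis of the optic branch and no dyadic decomposition are needed, and the only result quoted in the proof is Ingham's inequality. We also deduce the convergence of the discrete controls.
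\end{abstract}

\maketitle

\section{Introduction, problem formulation and main results}\label{SectIntro}

Let $T\geq2$ and let $y$ describe a string on which a control $v\in L^2(0,T)$ acts at the right endpoint:
\begin{equation}\label{controlled}
\left\{\begin{array}{l}y_{tt}-y_{xx}=0,\quad x\in(0,1),\ t\in(0,T),\\ y(0,t)=0,\quad y(1,t)=v(t),\\ y(\cdot,0)=y^0\in L^2(0,1),\quad y_t(\cdot,0)=y^1\in H^{-1}(0,1).\end{array}\right.
\end{equation}
The Hilbert Uniqueness Method (HUM) of \cite{Lio} builds a control bringing $y$ to rest at time $T$ out of the \textit{adjoint problem}
\begin{equation}\label{adjoint}
u_{tt}-u_{xx}=0,\qquad u(0,t)=u(1,t)=0,\qquad (u,u_t)(\cdot,T)=\mathbf u=(u^0,u^1).
\end{equation}
Here $\mathbf u\in\mathcal V:=H_0^1\times L^2(0,1)$. Writing $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(0,1)$, the conserved energy is
$$\mathcal E(\mathbf u):=\tfrac12\|\mathbf u\|_{\mathcal V}^2:=\tfrac12\big(\|u^0_x\|^2+\|u^1\|^2\big).$$
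The method works because $\mathcal E(\mathbf u)$ and $\int_0^T|u_x(1,t)|^2\,dt$ bound each other when $T\geq2$.

For the standard discretizations of (\ref{adjoint}), the bound of the energy by the observation is not uniform in the mesh size $h$, since some high frequency numerical waves hardly move (cf. \cite{InfZua} and the survey \cite{ErvZua}). The \textit{bi-grid algorithm} of Glowinski \cite{Glo} restores uniformity by allowing only data interpolated from a coarser grid. For finite differences in one dimension, it was justified by multipliers in \cite{NegZua}, and in the optimal time $T>2\sqrt2$ by an adapted Ingham-type inequality in \cite{LorMeh}. Ignat and Zuazua \cite{IgZua} gave a general approach. One first bounds the energy of bi-grid data by that of their low frequencies, and then recovers the latter from the observation through a \textit{dyadic decomposition} in time, a technique going back to \cite{Leb} (see \cite{BDL} for a detailed account). Recent work on high-order schemes \cite{LiWang} uses spectral filtering instead of two grids.

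This paper concerns the main theorem of Marica and Zuazua \cite[Theorem 6.1]{MarZua}, restated as Theorem \ref{ThmBigrid} below: \textit{the $P_2$ finite element approximation of (\ref{adjoint}) is uniformly observable in every time $T>2$ in the class of data which are piecewise linear on the grid of size $2h$}. The proof in \cite{MarZua}, the only one we know of, computes and normalizes all the acoustic and optic eigenvectors and establishes boundary identities for them. It then relates the Fourier coefficients of bi-grid data in four spectral regions, bounds four weights in which singular factors cancel, and concludes by invoking the dyadic argument of \cite{IgZua}.

We keep from \cite{IgZua,MarZua} the plan of passing through the low frequencies, but we carry out both of its steps differently.
\begin{itemize}
\item A low frequency discrete eigenfunction agrees with a sine at the nodes, and a piecewise linear function cannot distinguish the two in the $H_0^1$ inner product. Therefore the energy of bi-grid data can be estimated by ordinary Fourier series, without knowing how it is distributed among the other discrete modes.
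\item Only one frequency cut-off, at the scale $1/h$, is required. Its kernel has width $h$ in time, so the crude bound of the observation by $\sqrt{2\mathcal E/h}$ suffices to control the error.
\end{itemize}
The tools behind these remarks are classical. The first one uses the mechanism of nodal exactness of $1-d$ finite elements \cite{Tong} and the aliasing of the Fourier coefficients of splines \cite{Gau}. Smooth cut-offs in time are the building block of \cite{Leb,IgZua}, and low-pass time filters with tail estimates also appear, for the Airy equation, in \cite{Li}.

In \textbf{Section \ref{SectP2}} we describe the scheme. In \textbf{Section \ref{SectFour}} we compute the part of the spectrum that we need. In \textbf{Section \ref{SectBigrid}} we state and prove the bi-grid theorem. No result of \cite{MarZua} or \cite{IgZua} is used. \textbf{Section \ref{SectConv}}, which is not part of that proof, derives the convergence of the controls, and \textbf{Section \ref{SectOpen}} contains some comments.

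\section{The $P_2$ finite element scheme and its observation}\label{SectP2}

Let $N$ be odd, $h=1/(N+1)$ and $x_j=jh$. Denote by $\mathcal U_h$ the space of functions in $H_0^1(0,1)$ which are polynomials of degree at most two on each $[x_j,x_{j+1}]$, $0\leq j\leq N$. Given $\mathbf u=(u^0,u^1)\in\mathcal U_h\times\mathcal U_h$, real or complex, let $u_h(t)\in\mathcal U_h$, $t\in\rr$, solve
\begin{equation}\label{p2adjoint}
(u_{h,tt},\psi)+(u_{h,x},\psi_x)=0\quad\forall\psi\in\mathcal U_h,\qquad (u_h,u_{h,t})(T)=\mathbf u.
\end{equation}
Its energy is conserved and equals $\mathcal E(\mathbf u)$. The \textit{discrete observation} is
$$B_h\mathbf u(t):=-\frac{u_h(1-h,t)}{h}=\frac1h\int_{1-h}^1u_{h,x}(x,t)\,dx.$$
In the nodal basis, these are the adjoint system, the energy and the only non-zero component of the observation in \cite{MarZua}. By the Cauchy--Schwarz inequality,
\begin{equation}\label{crude}
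|B_h\mathbf u(t)|\leq\sqrt{2\mathcal E(\mathbf u)/h}\qquad\forall t\in\rr.
\end{equation}

The space $\mathcal U_h$ has an $L^2$-orthogonal basis of real eigenfunctions $\varphi$, with \textit{frequencies} $\omega>0$:
\begin{equation}\label{spectral}
(\varphi_x,\psi_x)=\omega^2(\varphi,\psi)\qquad\forall\psi\in\mathcal U_h.
\end{equation}
Summing over this basis, we have
\begin{equation}\label{expansion}
u_h(t)=\sum_{\varphi}\Big[(u^0,\varphi)\cos\omega(t-T)+(u^1,\varphi)\frac{\sin\omega(t-T)}{\omega}\Big]\frac{\varphi}{\|\varphi\|^2}.
\end{equation}

\section{Fourier analysis of the low frequencies}\label{SectFour}

Everything we need about the spectrum is contained in the following statement.

\begin{proposition}\label{PropSpectrum}
The frequencies in $(0,2/h]$ are simple. Denote them by $\omega_1<\dots<\omega_K$ and set $\omega_0:=0$. Then:
\begin{enumerate}
\item[(i)] $\pi\leq\omega_k-\omega_{k-1}\leq2\pi$, and hence $k\pi\leq\omega_k\leq2k\pi$, for $1\leq k\leq K$;
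\item[(ii)] if $1\leq k\leq1/(2h)$, then $k\leq K$ and $\omega_k\leq\sqrt3/h$;
\item[(iii)] $\omega_k$ has an eigenfunction $\varphi_k$ such that $\varphi_k(x_j)=\sin(k\pi x_j)$ for all $j$ and $|\varphi_k|\leq2$ on $[0,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PropSpectrum}]
\textbf{Step I - Reduction to the nodes.} This is the usual elimination of the interior unknowns, as in \cite[Section 3]{MarZua}. Let $\lambda:=h\omega\in(0,2]$ and $z:=\lambda^2/60\leq1/15$. Write
$$\varphi(x_j+hs)=(1-s)p_j+sp_{j+1}+\beta_js(1-s),\qquad 0\leq s\leq1,\qquad p_0=p_{N+1}=0.$$
Testing with the bubbles $s(1-s)$ and with the piecewise linear hat functions, we see that (\ref{spectral}) is equivalent to
\begin{align}
(1-6z)\beta_j&=15z(p_j+p_{j+1}),&&0\leq j\leq N,\label{bubble}\\
2p_j-p_{j-1}-p_{j+1}&=10z(p_{j-1}+4p_j+p_{j+1})+5z(\beta_{j-1}+\beta_j),&&1\leq j\leq N.\nonumber
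\end{align}
The first equation determines the $\beta_j$ and turns the second one into
\begin{equation}\label{recurrence}
p_{j-1}+p_{j+1}=2w(z)p_j,\qquad w(z):=\frac{1-26z+45z^2}{D},\qquad D:=1+4z+15z^2.
\end{equation}

\textbf{Step II - The group velocity is at least one.} We have
$$1-w=\frac{30z(1-z)}{D},\qquad1+w=\frac{2(1-5z)(1-6z)}{D},\qquad w'=-\frac{30(1-2z-19z^2)}{D^2}.$$
Thus the \textit{wave number} $\eta(\lambda):=\arccos w(\lambda^2/60)$ is continuous on $[0,2]$, vanishes at $0$ and lies in $(0,\pi)$ for $\lambda>0$. With $R:=(1-z)(1-5z)(1-6z)$, the same formulas give
\begin{equation}\label{velocity}
\sin\eta(\lambda)=\frac{\lambda\sqrt R}{D},\qquad\eta'(\lambda)=\frac{1-2z-19z^2}{D\sqrt R}.
\end{equation}
Since $(1-z)(1-5z)\geq1-6z>0$, we get
$$D\sqrt R\geq D(1-6z)=1-2z-19z^2+10z^2(1-9z)\geq1-2z-19z^2.$$
Also, $1-2z-19z^2\geq2/3$ and $D\sqrt R\leq D\leq4/3$. Hence
\begin{equation}\label{slope}
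1/2\leq\eta'\leq1\quad\mbox{on }[0,2].
\end{equation}
Finally, $\eta(\sqrt3)>\pi/2$, because $w(1/20)<0$.

\textbf{Step III - Conclusion.} The solutions of (\ref{recurrence}) with $p_0=0$ are the multiples of $\sin(j\eta(\lambda))$. A non-trivial one has $p_{N+1}=0$ exactly when $\eta(\lambda)=k\pi h$ for an integer $k\geq1$. So the frequencies in $(0,2/h]$ are simple and are given by
$$\eta(h\omega_k)=k\pi h,\qquad 0<k\pi h\leq\eta(2).$$
Now (i) follows from (\ref{slope}), and (ii) from $\eta(\sqrt3)>\pi/2$. For $p_j=\sin(k\pi x_j)$, (\ref{bubble}) gives $|\beta_j|\leq30z/(1-6z)<4$, which proves (iii).
\end{proof}

\section{Discrete observability inequality for bi-grid data}\label{SectBigrid}

Set $n:=(N+1)/2=1/(2h)$. Let $\mathcal W_h\subset\mathcal U_h$ consist of the functions in $H_0^1(0,1)$ which are affine on each interval $[j/n,(j+1)/n]$, and let $\mathcal S_h:=\mathcal W_h\times\mathcal W_h$. This is the bi-grid class of \cite{MarZua}: each midpoint value is the average of the two adjacent nodal values, and each odd nodal value is the average of the two adjacent even ones.

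\begin{theorem}[{\cite[Theorem 6.1]{MarZua}}]\label{ThmBigrid}
For every $T>2$ there is a constant $C(T)$ such that, for all odd $N$ and all $\mathbf u\in\mathcal S_h$,
\begin{equation}\label{obs}
\mathcal E(\mathbf u)\leq C(T)\int_0^T|B_h\mathbf u(t)|^2\,dt.
\end{equation}
\end{theorem}

Put $\omega_{-k}:=-\omega_k$. By (\ref{expansion}) and Proposition \ref{PropSpectrum}, for any $\mathbf u\in\mathcal U_h\times\mathcal U_h$,
\begin{equation}\label{trace}
B_h\mathbf u(t)=\sum_{0<|k|\leq K}a_ke^{i\omega_k(t-T)}+\big(\mbox{finitely many terms }ae^{i\omega t}\mbox{ with }|\omega|>2/h\big),
\end{equation}
where
$$a_{\pm k}=\frac{(-1)^k\sin(k\pi h)}{2h\|\varphi_k\|^2}\Big[(u^0,\varphi_k)\mp\frac{i}{\omega_k}(u^1,\varphi_k)\Big],\qquad1\leq k\leq K.$$
The theorem follows from two auxiliary results. The first one says that the coefficients $a_k$ with $|k|<n$ control the energy of bi-grid data.

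\begin{proposition}\label{PropData}
For all $\mathbf u\in\mathcal S_h$, we have $\mathcal E(\mathbf u)\leq C_0\sum_{0<|k|<n}|a_k|^2$, with $C_0=128\pi^4$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PropData}]
Let $g\in\mathcal W_h$ and $\widehat g_k:=(g,\sin k\pi x)$. The derivative $g_x$ is constant between consecutive nodes, and $\varphi_k-\sin k\pi x$ vanishes at the nodes. Hence
\begin{equation}\label{key}
\omega_k^2(g,\varphi_k)=(g_x,\varphi_{k,x})=(g_x,(\sin k\pi x)_x)=(k\pi)^2\widehat g_k,\qquad1\leq k\leq K.
\end{equation}
By Proposition \ref{PropSpectrum}(i), it follows that $|(g,\varphi_k)|\geq|\widehat g_k|/4$. For $1\leq k<n$ we also have $\sin(k\pi h)\geq2kh$, $\|\varphi_k\|^2\leq4$ and $\omega_k\leq2k\pi$. The parallelogram law then gives
\begin{equation}\label{coefficients}
|a_k|^2+|a_{-k}|^2\geq\frac{k^2}{128}\Big(|\widehat u^0_k|^2+\frac{|\widehat u_k^1|^2}{4k^2\pi^2}\Big)\geq\frac{k^2\pi^2|\widehat u^0_k|^2+|\widehat u^1_k|^2}{512\pi^2}.
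\end{equation}

It remains to see that the first $n-1$ sine coefficients of $g$ control the others. If $c_j$ is the jump of $-g_x$ at $j/n$, then for every $l\geq1$
$$(l\pi)^2\widehat g_l=(g_x,(\sin l\pi x)_x)=\sum_{j=1}^{n-1}c_j\sin(l\pi j/n).$$
The last expression is odd and $2n$-periodic in $l$, and it vanishes when $n$ divides $l$. Any other $l\geq1$ can be written in exactly one way as $l=|k+2mn|$, with $0<k<n$ and $m\in\zz$. In that case $|\widehat g_l|=(k/l)^2|\widehat g_k|$ and $l\geq|2m+1|k$. Since $\sum_{m\in\zz}(2m+1)^{-2}=\pi^2/4$, we obtain, for $\sigma=0,1$,
$$\sum_{l\geq1}l^{2\sigma}|\widehat g_l|^2=\sum_{k=1}^{n-1}k^{2\sigma}|\widehat g_k|^2\sum_{m\in\zz}\Big(\frac{k}{|k+2mn|}\Big)^{4-2\sigma}\leq\frac{\pi^2}{4}\sum_{k=1}^{n-1}k^{2\sigma}|\widehat g_k|^2.$$
By Parseval's identity, $\mathcal E(\mathbf u)=\sum_{l\geq1}(l^2\pi^2|\widehat u^0_l|^2+|\widehat u^1_l|^2)$. We apply the last estimate to $u^0$ with $\sigma=1$ and to $u^1$ with $\sigma=0$, and conclude by (\ref{coefficients}).
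\end{proof}

The second result says that the same coefficients are observed, up to a small error, for arbitrary data. We use \textit{Ingham's inequality} \cite{Ing}: if $\gamma>0$ and $J$ is a bounded interval of length $|J|>2\pi/\gamma$, there is a constant $C$, depending only on $\gamma$ and $|J|$, such that
$$\sum_k|b_k|^2\leq C\int_J\Big|\sum_kb_ke^{i\nu_kt}\Big|^2dt$$
for all finite sums with complex coefficients $b_k$ and real exponents satisfying $|\nu_k-\nu_l|\geq\gamma$ for $k\neq l$.

\begin{proposition}\label{PropFilter}
For every $T>2$ there is $C_1=C_1(T)$ such that, for all $h$ and all $\mathbf u\in\mathcal U_h\times\mathcal U_h$,
$$\sum_{0<|k|<n}|a_k|^2\leq C_1\Big(\int_0^T|B_h\mathbf u(t)|^2\,dt+h\,\mathcal E(\mathbf u)\Big).$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PropFilter}]
Fix $\rho\in C_c^\infty(-2,2)$ equal to $1$ on $[-\sqrt3,\sqrt3]$, and let $\kappa$ be the Schwartz function such that $\int_\rr\kappa(s)e^{-i\lambda s}\,ds=\rho(\lambda)$. Set $f:=B_h\mathbf u$. By (\ref{trace}),
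$$F(t):=\int_\rr\kappa(s)f(t-hs)\,ds=\sum_{0<|k|\leq K}\rho(h\omega_k)a_ke^{i\omega_k(t-T)}.$$
By Proposition \ref{PropSpectrum}, these frequencies are at least $\pi$ apart, and $\rho(h\omega_k)=1$ for $|k|<n$. With $\delta:=(T-2)/4$, the interval $J:=(\delta,T-\delta)$ has length greater than $2$. Ingham's inequality therefore yields
$$\sum_{0<|k|<n}|a_k|^2\leq C\|F\|_{L^2(J)}^2,$$
with $C$ depending only on $T$. For $|s|\leq\delta/h$, the interval $J-hs$ is contained in $(0,T)$. For the other values of $s$ we use (\ref{crude}) and $1\leq h|s|/\delta$. Minkowski's inequality gives
\begin{align*}
\|F\|_{L^2(J)}&\leq\|\kappa\|_{L^1}\|f\|_{L^2(0,T)}+\sqrt{2T\mathcal E(\mathbf u)/h}\int_{|s|>\delta/h}|\kappa(s)|\,ds\\
&\leq\|\kappa\|_{L^1}\|f\|_{L^2(0,T)}+\delta^{-1}\|s\kappa\|_{L^1}\sqrt{2Th\,\mathcal E(\mathbf u)}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBigrid}]
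For $\mathbf u\in\mathcal S_h$, the two propositions give
$$(1-C_0C_1h)\,\mathcal E(\mathbf u)\leq C_0C_1\int_0^T|B_h\mathbf u(t)|^2\,dt.$$
This proves (\ref{obs}) for $h\leq1/(2C_0C_1)$. Only finitely many values of $h$ remain. Fix one of them, and suppose that $\mathbf u\in\mathcal S_h$ and $B_h\mathbf u=0$ on $(0,T)$. Exponentials with distinct frequencies are linearly independent on $(0,T)$, so all the $a_k$ in (\ref{trace}) vanish, and $\mathbf u=0$ by Proposition \ref{PropData}. Thus $\|B_h\mathbf u\|_{L^2(0,T)}$ is a norm on the finite-dimensional space $\mathcal S_h$, and (\ref{obs}) holds for this $h$ too, after enlarging $C(T)$.
\end{proof}

\section{Convergence of the discrete controls}\label{SectConv}

In this section $T>2$ and all functions are real. We show that the consequences for control obtained in \cite[Theorem 7.1]{MarZua} also follow from the estimates above.

\subsection{Construction of the controls}
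For the solution of (\ref{adjoint}), set $B\mathbf u:=u_x(1,\cdot)$ and $G\mathbf u:=(u,u_t)(0)$. For that of (\ref{p2adjoint}), set $G_h\mathbf u:=(u_h,u_{h,t})(0)$. Both $G$ and $G_h$ preserve the norm of $\mathcal V$. The discrete version of (\ref{controlled}) is to find $y_h(t)\in\mathcal U_h$ such that
$$(y_{h,tt},\psi)+(y_{h,x},\psi_x)=v(t)\frac{\psi(1-h)}{h}\quad\forall\psi\in\mathcal U_h,\qquad(y_h,y_{h,t})(0)=(y_h^0,y_h^1).$$
We represent the data to be controlled by $\mathbf r\in\mathcal V$ and $\mathbf r_h\in\mathcal U_h\times\mathcal U_h$, defined by
$$(\mathbf r,(p,q))_{\mathcal V}=\langle y^1,p\rangle-(y^0,q),\qquad(\mathbf r_h,(p,q))_{\mathcal V}=(y_h^1,p)-(y_h^0,q)$$
for all $(p,q)$ in the respective spaces. The continuous and the discrete HUM controls are $\tilde v:=B\tilde{\mathbf u}$ and $\tilde v_h:=B_h\tilde{\mathbf u}_h$, where $\tilde{\mathbf u}\in\mathcal V$ and $\tilde{\mathbf u}_h\in\mathcal S_h$ are the unique solutions of
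\begin{align}
\int_0^TB\tilde{\mathbf u}\,B\mathbf u\,dt&=(\mathbf r,G\mathbf u)_{\mathcal V}&&\forall\mathbf u\in\mathcal V,\label{EL}\\
\int_0^TB_h\tilde{\mathbf u}_h\,B_h\mathbf u\,dt&=(\mathbf r_h,G_h\mathbf u)_{\mathcal V}&&\forall\mathbf u\in\mathcal S_h.\label{ELh}
\end{align}
Taking $\psi=u_h(t)$ and integrating in time shows that, for $v=\tilde v_h$, both $y_h(T)$ and $y_{h,t}(T)$ are $L^2$-orthogonal to $\mathcal W_h$. So $\tilde v_h$ drives to rest the projection of the state on the coarse grid.

\subsection{The convergence result}

\begin{theorem}\label{ThmConv}
If $\mathbf r_h\rightharpoonup\mathbf r$ weakly in $\mathcal V$ as $h\to0$, then $\tilde v_h\rightharpoonup\tilde v$ weakly in $L^2(0,T)$. If the first convergence is strong, so is the second.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ThmConv}]
For fixed $k$, (\ref{velocity}) gives $\eta'(0)=1$, and (\ref{bubble}) gives $\beta_j=O(h^2)$. Hence
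\begin{equation}\label{modes}
\omega_k\to k\pi,\qquad\|\varphi_k-\sin k\pi x\|_{H_0^1}=O(h).
\end{equation}

\textbf{Step I - Weak limits.} Let $\mathbf u_h\in\mathcal U_h\times\mathcal U_h$ converge weakly to $\mathbf u$ in $\mathcal V$, and let $u_h$ and $u$ be the corresponding solutions. By (\ref{expansion}) and (\ref{modes}), for every $t$, the numbers $(u_h(t),\varphi_k)$ and $(u_{h,t}(t),\varphi_k)$ converge to the $k$-th sine coefficients of $u(t)$ and $u_t(t)$. Since the energies are bounded, $(u_h,u_{h,t})(t)\rightharpoonup(u,u_t)(t)$ in $\mathcal V$. In particular, $G_h\mathbf u_h\rightharpoonup G\mathbf u$. By conservation of the norm, this convergence is strong if that of $\mathbf u_h$ is.

Let $\zeta_h\in\mathcal U_h$ be equal to $x$ on $[0,1-h]$ and affine on $[1-h,1]$. Taking $\psi=\zeta_h$ in (\ref{p2adjoint}) gives $B_h\mathbf u_h=\frac{d^2}{dt^2}(u_h,\zeta_h)$. Likewise, $B\mathbf u=\frac{d^2}{dt^2}(u,x)$ in the sense of distributions, as one checks on each mode. Since $\zeta_h\to x$ in $L^2(0,1)$, dominated convergence shows that $B_h\mathbf u_h\to B\mathbf u$ in $\mathcal D'(0,T)$.

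\textbf{Step II - Test functions.} Let $\mathbf e$ be $(\sin k\pi x,0)$ or $(0,\sin k\pi x)$. Let $\mathbf e_h$ be the same pair with $\varphi_k$ in place of the sine, and let $\mathbf w_h\in\mathcal S_h$ be the interpolant of $\mathbf e$. By (\ref{expansion}) and (\ref{modes}), $B_h\mathbf e_h\to B\mathbf e$ uniformly on $[0,T]$. Moreover, $\|\mathbf w_h-\mathbf e_h\|_{\mathcal V}=O(h)$, so $B_h(\mathbf w_h-\mathbf e_h)=O(\sqrt h)$ by (\ref{crude}). Therefore $B_h\mathbf w_h\to B\mathbf e$ in $L^2(0,T)$ and, by Step I, $G_h\mathbf w_h\to G\mathbf e$ in $\mathcal V$.

\textbf{Step III - Passage to the limit.} By (\ref{ELh}) and Theorem \ref{ThmBigrid},
\begin{equation}\label{cost}
\|\tilde v_h\|_{L^2(0,T)}^2=(\mathbf r_h,G_h\tilde{\mathbf u}_h)_{\mathcal V}\leq\sqrt{2C(T)}\,\|\mathbf r_h\|_{\mathcal V}\|\tilde v_h\|_{L^2(0,T)}.
\end{equation}
So $\tilde v_h$ is bounded, and hence so is $\tilde{\mathbf u}_h$. If $\tilde{\mathbf u}_h\rightharpoonup\mathbf u^*$ along a subsequence, then $\tilde v_h\rightharpoonup B\mathbf u^*$ by Step I. Take $\mathbf u=\mathbf w_h$ in (\ref{ELh}) and let $h\to0$. By Step II, $\mathbf u^*$ satisfies (\ref{EL}) for $\mathbf u=\mathbf e$, and then for all $\mathbf u\in\mathcal V$ by density. Thus $\mathbf u^*=\tilde{\mathbf u}$, and the whole family converges weakly. If $\mathbf r_h\to\mathbf r$ strongly, the equality in (\ref{cost}) gives $\|\tilde v_h\|_{L^2(0,T)}^2\to(\mathbf r,G\tilde{\mathbf u})_{\mathcal V}=\|\tilde v\|_{L^2(0,T)}^2$, so $\tilde v_h\to\tilde v$ strongly.
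\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem 7.1]{MarZua} are the weak or strong convergence in $\ell^2$ of the acoustic and optic coordinates of $\mathbf r_h$ in the orthonormal eigenbasis. They leave free the coordinates along the resonant eigenfunction, the one which vanishes at all the nodes. These can be set to zero without changing (\ref{ELh}), because that eigenfunction is orthogonal to $\mathcal W_h$, as in (\ref{key}). Then $\mathbf r_h$ is bounded and its coordinates along each $\varphi_k$ converge, so $\mathbf r_h\rightharpoonup\mathbf r$ by (\ref{modes}). In the strong case the norms converge as well. Hence those hypotheses imply the ones of Theorem \ref{ThmConv}.
\end{remark}

\begin{remark}
The other filter of \cite{MarZua}, the \textit{Fourier truncation}, retains the eigenfunctions with $h^2\omega^2\in[0,\Lambda^a_+]\cup[\Lambda^o_-,\Lambda^o_+]$, for fixed $0<\Lambda^a_+<10$ and $12<\Lambda_-^o\leq\Lambda_+^o<60$. Then $z$ stays in a compact subset of $[0,1/6)\cup(1/5,1)$, where (\ref{bubble})--(\ref{velocity}) still hold and $\eta'\neq0$. The retained frequencies are thus simple, and their eigenfunctions with nodal values $\sin(j\eta)$ are uniformly bounded and satisfy $|\varphi(1-h)|=\sin\eta\geq ch\omega$. By (\ref{expansion}), the sum of the squared moduli of the coefficients of $B_h\mathbf u$ is at least $c'\mathcal E(\mathbf u)$. For small $h$, the frequencies are at least $\pi/\mu$ apart, where $\mu\geq1$ is the maximum of $|\eta'|$ on the retained range. Ingham's inequality then gives (\ref{obs}) in this class for $T>2\mu$, uniformly as $h\to0$, which is \cite[Theorem 5.1]{MarZua}. For such $T$, the proof of Theorem \ref{ThmConv} applies to this class with $\mathbf w_h:=\mathbf e_h$.
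\end{remark}

\section{Final comments and open problems}\label{SectOpen}

\begin{itemize}
\item The degree of the elements enters the proof of Theorem \ref{ThmBigrid} only through Proposition \ref{PropSpectrum}. Indeed, (\ref{crude}) and the argument for (\ref{key}) are valid in any conforming space containing the piecewise linear functions. For elements of higher degree it would suffice to prove the analogue of that proposition. We have not done so here.
\item As in \cite{MarZua}, the critical time $T=2$ is not covered. The strict inequality $T>2$ is used both in Ingham's inequality and to leave room for the convolution.
\item The uniformity of the mesh is used in Proposition \ref{PropSpectrum} and in the aliasing argument. Our proof gives no information on non-uniform meshes, a problem raised in \cite{MarZua}.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BDL} N. Burq, B. Dehman and J. Le Rousseau, \textit{Semi-classical observation suffices for observability: wave and Schr\"odinger equations}, arXiv:2306.00536.
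\bibitem{ErvZua} S. Ervedoza and E. Zuazua, \textit{The wave equation: control and numerics}, in Control of Partial Differential Equations, Lecture Notes in Math. 2048, Springer, 2012.
\bibitem{Gau} W. Gautschi, \textit{Attenuation factors in practical Fourier analysis}, Numer. Math. 18 (1972), 373--400.
\bibitem{Glo} R. Glowinski, \textit{Ensuring well-posedness by analogy; Stokes problem and boundary control for the wave equation}, J. Comput. Phys. 103 (1992), 189--221.
\bibitem{IgZua} L. I. Ignat and E. Zuazua, \textit{Convergence of a two-grid algorithm for the control of the wave equation}, J. Eur. Math. Soc. 11 (2009), 351--391.
\bibitem{InfZua} J. A. Infante and E. Zuazua, \textit{Boundary observability for the space semi-discretizations of the 1-D wave equation}, M2AN Math. Model. Numer. Anal. 33 (1999), 407--438.
\bibitem{Ing} A. E. Ingham, \textit{Some trigonometrical inequalities with applications to the theory of series}, Math. Z. 41 (1936), 367--379.
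\bibitem{Leb} G. Lebeau, \textit{Contr\^ole de l'\'equation de Schr\"odinger}, J. Math. Pures Appl. 71 (1992), 267--291.
\bibitem{LiWang} Y. Li and X. Wang, \textit{Uniform observability of high-order fully discrete multidimensional wave equations: exponential loss and recovery}, arXiv:2605.17464.
\bibitem{Li} Z. Li, \textit{Hausdorff type time-trace observability for Airy equations on the line and point observability on the torus}, arXiv:2607.24076.
\bibitem{Lio} J.-L. Lions, \textit{Contr\^olabilit\'e exacte, perturbations et stabilisation de syst\`emes distribu\'es}, Tome 1, Masson, Paris, 1988.
\bibitem{LorMeh} P. Loreti and M. Mehrenberger, \textit{An Ingham type proof for a two-grid observability theorem}, ESAIM Control Optim. Calc. Var. 14 (2008), 604--631.
\bibitem{MarZua} A. Marica and E. Zuazua, \textit{On the quadratic finite element approximation of one-dimensional waves: propagation, observation, and control}, SIAM J. Numer. Anal. 50 (2012), 2744--2777. Statement numbers refer to arXiv:1112.4297.
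\bibitem{NegZua} M. Negreanu and E. Zuazua, \textit{Convergence of a multigrid method for the controllability of a 1-d wave equation}, C. R. Math. Acad. Sci. Paris 338 (2004), 413--418.
\bibitem{Tong} P. Tong, \textit{Exact solutions of certain problems by finite-element method}, AIAA J. 7 (1969), 178--180.
\end{thebibliography}

\end{document}
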